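\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Var}{Var}

\title{Branching random walk with infinite progeny mean: fluctuations of the extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a branching random walk whose progeny distribution has moment index $\alpha\in(0,1)$ and whose displacements have tail $\exp(-K(x))$, with $K$ regularly varying of index $r>0$. Ray, Hazra, Roy and Soulier found the leading term of the maximum $M_n$, which is exponentially large in $n$. We determine the fluctuations, under additional regularity of the two tails. For $r\ge1$ and displacements of variance $\sigma^2$, the maximum is asymptotically normal given the tree, with variance $\sigma^2n/r$. For Pareto-type progeny and Gaussian or Weibull-like displacements with $r>1$, we identify $M_n$ up to a tight error. For every $r>0$, the suitably centred extremal point process converges to a Poisson random measure. Finally, we prove the law of large numbers for $M_n$ whenever the inverse of $K$ is slowly varying.
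\end{abstract}

\maketitle

\section{Introduction}

A branching random walk (BRW) describes a population that reproduces and moves on the real line. Its genealogy is a Galton--Watson tree $\T$ with progeny distribution function $G$. We write $D_n$ for the $n$-th generation and $Z_n=|D_n|$, with $Z_0=1$. Given $\T$, the vertices other than the root carry i.i.d.\ displacements $X_v$ with distribution function $F$. If $v_i$ denotes the ancestor of $v\in D_n$ in generation $i$, the position of $v$ and the rightmost position are
\[
S_v=\sum_{i=1}^nX_{v_i},\qquad M_n=\max_{v\in D_n}S_v .
\]
In this paper $\bar G(x)=1-G(x)$ decays roughly like $x^{-\alpha}$ with $\alpha\in(0,1)$, so that $\EE Z_1=\infty$. We always assume $F(x)<1$ for all $x$, and we put
\[
K=-\log\bar F,\qquad L(t)=\inf\{x:K(x)\ge t\}.
\]

\medskip
{\bf Literature review:}

With finite progeny mean and light tails, and under standard conditions, $M_n$ converges in law after a deterministic centring \cite{Aid}, and the extremal process has a clustered limit \cite{Mad}. Regularly varying displacements are treated in \cite{BHR}, and stretched exponential ones in \cite{DGH,DG}.

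For infinite mean, Davies \cite{Dav} gave conditions under which $\alpha^n\log Z_n$ has a limit $W$ that is positive on survival. Athreya \cite{Ath} showed that two typical particles have a recent common ancestor. Athreya and Hong \cite{AH} deduced that the bulk of a generation concentrates, on the diffusive scale, at one Gaussian point. Amini, Devroye, Griffiths and Olver \cite{ADGO} characterized explosion for non-negative displacements, and found the leading term of the minimum in the non-explosive case.

The closest work is that of Ray, Hazra, Roy and Soulier \cite{RHRS}. They proved a Poisson limit for regularly varying displacements. When $K$ is regularly varying of index $r$, they showed that almost surely on survival
\begin{equation}\label{eq:first}
\frac{M_n}{L(\log Z_n)}\to c_r:=\begin{cases}(1-\alpha^{1/(r-1)})^{1/r-1},&r>1,\\ 1,&0<r\le1.\end{cases}
\end{equation}
For slowly varying $L$ satisfying two further conditions, they obtained $M_n\sim\sum_{k\le n}L(\alpha^{-k})$. They left open the convergence of the point process for $r<1$, and the behaviour of $M_n$ for the remaining slowly varying $L$. To our knowledge, no refinement of \eqref{eq:first} has appeared.

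\medskip
{\bf Main contributions:}

The error allowed by \eqref{eq:first} is exponentially large in $n$. Our main results, in Section \ref{sec:max}, concern what it hides. Theorem \ref{th:clt} shows that for $r\ge1$ the conditional law of $M_n$ given $\T$ is asymptotically normal with variance $\sigma^2n/r$, where $\sigma^2$ is the variance of $F$. For Pareto-type progeny and Weibull-like tails with $K(x)\sim c_0x^r$, $r>1$, Theorem \ref{th:exp} gives
\begin{equation}\label{eq:exp}
M_n=c_r(\log Z_n/c_0)^{1/r}+S_{\xi_n}+O_P(1),
\end{equation}
where $\xi_n$ is a uniformly chosen particle of generation $\lfloor n/r\rfloor$. For standard Gaussian displacements this yields
\begin{equation}\label{eq:gauss}
\frac{M_n-\alpha^{-n/2}\sqrt{2W/(1-\alpha)}}{\sqrt{n/2}}\stackrel{D}{\longrightarrow}N(0,1).
\end{equation}

In Section \ref{sec:pp} we prove that the extremal point process has a Poisson limit for every $r>0$, provided $K'$ is regularly varying. For $r<1$ the normalization is the same as for $Z_n$ independent displacements. This answers the first question of \cite{RHRS} for such $K$. For $r\ge1$ our centring depends on the earlier displacements, and Theorem \ref{th:clt} shows that in general it has to.

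These results require more regularity than \eqref{eq:first}, and Theorems \ref{th:pp} and \ref{th:clt} use \eqref{eq:first} as an input. In Section \ref{sec:slow}, on the other hand, we remove hypotheses: $M_n\sim\sum_{k\le n}L(\alpha^{-k})$ holds for every slowly varying $L$. Three technical lemmas are proved in the Appendix.

\subsection*{Notation}
$X$ has distribution $F$, $p_+=\PP(X\ge0)>0$, $p(v)$ is the parent of $v$, and $\max\emptyset=-\infty$. The $\sigma$-algebra $\F_k$ is generated by the tree and the displacements up to generation $k$. We write $M^v_m$ for the largest position, relative to $S_v$, among the descendants of $v$ living $m$ generations later. Uniform choices of particles use independent extra randomness. $RV_\beta$ is the class of regularly varying functions of index $\beta$; we use their standard properties from \cite{BGT}. The letters $c,C$ denote positive constants that may change from line to line.

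$\PP^*$ is $\PP$ conditioned on survival, and limits of random variables refer to $\PP^*$. The abbreviation w.h.p.\ means with $\PP^*$-probability tending to one, and $O_P(1)$ denotes a tight sequence. The total variation distance between $\PP^*$ and $\PP(\cdot\mid Z_k>0)$ tends to $0$ as $k\to\infty$. We use the latter measure, without further comment, when applying the branching property at a generation $k=k(n)\to\infty$.

\section{Infinite progeny mean branching process}\label{sec:bp}

The following assumption of \cite{Dav,RHRS} is in force throughout the paper.

\begin{assumption}\label{as:D}
There are $\alpha\in(0,1)$ and $\gamma:\mathbb R^+\to\mathbb R^+$ such that
\begin{enumerate}
\item[(D1)] $\gamma$ is non-increasing;
\item[(D2)] $x^{\gamma(x)}$ is non-decreasing;
\item[(D3)] $\int_0^\infty\gamma(e^{e^x})\,dx<\infty$;
\item[(D4)] $x^{-\gamma(x)}\le x^\alpha\bar G(x)\le x^{\gamma(x)}$ for large $x$.
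\end{enumerate}
\end{assumption}

\begin{theorem}[{\cite[Theorem 1]{Dav}}]\label{th:dav}
Almost surely, $\alpha^n\log(Z_n+1)$ converges to a finite limit $W$, and $W>0$ if and only if $\T$ survives.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.2]{RHRS}}]\label{th:rhrs}
The limit \eqref{eq:first} holds $\PP^*$-almost surely if
\begin{enumerate}
\item[(F1)] $K\in RV_r$ with $r\in(0,\infty)$, and
\item[(F2)] $F(-t)=O((\log t)^{-2-\eta})$ as $t\to\infty$, for some $\eta>0$.
\end{enumerate}
\end{theorem}

Put $b_n=L(\log Z_n)$ and $\ell_n=L(\alpha^{-n})$. Under (F1) and (F2) we have $L\in RV_{1/r}$ and $K(L(t))\sim t$. Hence, $\PP^*$-almost surely and for each fixed $j\ge0$,
\begin{equation}\label{eq:lln}
\ell_n=\alpha^{-n/r+o(n)},\qquad M_n/\ell_n\to c_rW^{1/r},\qquad M_{n-j}/b_n\to c_r\alpha^{j/r}.
\end{equation}

We study $M_n$ through the recursion for its tail, a classical approach when the mean is finite; see for instance \cite{BZ}. Define
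\[
\varphi(s)=1-\EE(1-s)^{Z_1},\quad g(t)=-\log\varphi(e^{-t}),\quad U_m(x)=\PP(M_m>x),\quad V_m(x)=\EE U_m(x-X).
\]
The $m$-th iterate of $\varphi$ is $\varphi_m(s)=1-\EE(1-s)^{Z_m}$. Decomposing at the root gives
\begin{equation}\label{eq:rec}
U_{m+1}=\varphi(V_m),\qquad V_0=\bar F.
\end{equation}
For $k\le n$ and $B\subset D_k$, let
\[
M_n^B=\max_{v\in B}(S_v+M^v_{n-k}),\qquad Y_B(x)=\sum_{v\in B}U_{n-k}(x-S_v).
\]
If $B$ and $x$ are $\F_k$-measurable, then independence of the subtrees gives
\begin{equation}\label{eq:Y}
1-e^{-Y_B(x)}\le\PP(M_n^B>x\mid\F_k)\le Y_B(x).
\end{equation}

\begin{lemma}\label{lem:phi}
\begin{enumerate}
\item[(i)] $\varphi(s)=s^{\alpha+o(1)}$ as $s\downarrow0$, and $g(t)\le\alpha t+t\gamma(e^t)+C$ for $t\ge0$.
\item[(ii)] If $\bar G\in RV_{-\alpha}$, then $g'(t)\to\alpha$ as $t\to\infty$.
\item[(iii)] If $\bar G(x)\asymp x^{-\alpha}$, then $C^{-1}s^\alpha\le\varphi(s)\le Cs^\alpha$ on $[0,1]$.
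\end{enumerate}
In cases (ii) and (iii), $\rho:=\sup_{0<s\le1}s\varphi'(s)/\varphi(s)<1$.
\end{lemma}

\begin{proof}
Parts (i) and (iii) follow from $\gamma(x)\to0$ and
\[
(1-e^{-1})\bar G(1/s)\le\varphi(s)\le\EE\min(1,sZ_1)=s\int_0^{1/s}\bar G(x)\,dx .
\]
In case (ii), Karamata's Tauberian theorem shows that $\varphi$ is regularly varying at $0$ with index $\alpha$. Since $\varphi'$ is monotone, $s\varphi'(s)/\varphi(s)\to\alpha$, which is the claim. In cases (ii) and (iii) the display also gives $\varphi(s)\le C\bar G(2/s)$. On the other hand,
$\varphi(s)-s\varphi'(s)=\PP(\mathrm{Binomial}(Z_1,s)\ge2)\ge c\,\bar G(2/s)$.
Hence $\rho<1$.
\end{proof}

The next lemma is a quantitative form of the recent coalescence found in \cite{Ath}.

\begin{lemma}\label{lem:coal}
Let $w,w'$ be independent uniform elements of $D_k$. For $0\le j\le k$,
\[
\PP(Z_k>0,\ w_{k-j}\ne w'_{k-j})\le\rho^j .
\]
\end{lemma}

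\begin{proof}
Condition on $Z_{k-j}=N$; we may assume $N\ge2$. The numbers $\zeta_1,\dots,\zeta_N$ of descendants in $D_k$ are i.i.d.\ with Laplace transform $\chi(s)=1-\varphi_j(1-e^{-s})$. The chain rule and $se^{-s}\le1-e^{-s}$ give $s|\chi'(s)|\le\rho^j(1-\chi(s))$. Using $x^{-2}=\int_0^\infty se^{-sx}ds$, and reading $0/0$ as $0$, the conditional probability equals
\[
\EE\frac{\sum_{a\ne b}\zeta_a\zeta_b}{(\sum_a\zeta_a)^2}
=N(N-1)\int_0^\infty s\chi'(s)^2\chi(s)^{N-2}ds
\le\rho^jN(N-1)\int_0^1(1-z)z^{N-2}dz=\rho^j.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:W}
If $\bar G(x)\asymp x^{-\alpha}$, then $\log Z_k=W\alpha^{-k}+O_P(1)$.
\end{lemma}

\begin{proof}
Iterating Lemma \ref{lem:phi}(iii) gives $\varphi_m(s)\asymp s^{\alpha^m}$, uniformly in $m$ and $s$. Take $s=\exp(-t\alpha^{-m})$ with $t>0$. As $m\to\infty$, $1-(1-s)^{Z_m}$ tends to $1$ on $\{W>t\}$ and to $0$ on $\{W<t\}$. Therefore $\PP(W>t)\le Ce^{-t}$ and $\PP(W\ge t)\ge ce^{-t}$. By Theorem \ref{th:dav}, given $\F_k$ the variable $W\alpha^{-k}$ is the maximum of $Z_k$ independent copies of $W$. The claim follows.
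\end{proof}

\section{BRW with rapidly varying tails: the extremal process}\label{sec:pp}

\begin{assumption}\label{as:pp}
(F2) holds, $K$ is continuously differentiable for large $x$, and $K'\in RV_{r-1}$ for some $r>0$.
\end{assumption}

Then $xK'(x)\sim rK(x)$, so (F1) holds, and $K(b_n)=\log Z_n$ for large $n$. Define
\[
a_n=c_r/K'(b_n),\qquad\text{so that}\qquad a_n/b_n\sim c_r/(r\log Z_n).
\]
Let $\mathcal G_n$ be generated by the whole tree and the displacements up to generation $n-1$. We write $PRM(\mu)$ for a Poisson random measure with intensity $\mu$.

\begin{theorem}\label{th:pp}
Under Assumptions \ref{as:D} and \ref{as:pp}, there are $\mathcal G_n$-measurable $C_n$, with $C_n/b_n\to c_r$ in probability, such that conditionally on survival
\[
\sum_{v\in D_n}\delta_{(S_v-C_n)/a_n}\stackrel{D}{\longrightarrow}PRM(e^{-y}dy)
\]
in the vague topology on $(-\infty,\infty]$. If $r<1$, one can take $C_n=b_n$. In that case, in particular, $K'(b_n)(M_n-b_n)$ converges to the standard Gumbel law.
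\end{theorem}

Some condition beyond (F1) is to be expected, since (F1) does not place $F$ in a max-domain of attraction. For $r\ge1$ we first locate the last step of an extremal particle. Put $\kappa=(1-\alpha^{1/(r-1)})^{1/r}$ if $r>1$ and $\kappa=1$ if $r=1$. Note that $c_r\kappa^{r-1}=1$.

\begin{lemma}\label{lem:last}
Let Assumption \ref{as:pp} hold with $r\ge1$. For each $\eps\in(0,\kappa)$ there is $\delta>0$ such that w.h.p.\ every $v\in D_n$ with $S_v\ge(c_r-\delta)b_n$ satisfies $|X_v/b_n-\kappa|\le\eps$.
\end{lemma}

\begin{proof}
Let $H_d=\max_{v\in D_d}\sum_{i=1}^d\alpha^iK(X_{v_i})$, and let $H_d^u$ be the same quantity for the subtree rooted at $u$. Then $H_{d+1}=\alpha\max_{u\in D_1}(K(X_u)+H^u_d)$. For large $t$ we have $\PP(K(X)>t)=e^{-t}$. A tail bound $e^{-t+o(t)}$ is preserved when two independent variables are added. By Lemma \ref{lem:phi}(i) and induction, $\PP(H_d>t)\le e^{-t+o(t)}$ for each fixed $d$.

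Take $\delta\in(0,1/3)$ and $d$ with $c_r\alpha^{d/r}<\delta$. By a union bound, w.h.p.\ $H_d^u\le(1+\delta)\log Z_{n-d}$ for all $u\in D_{n-d}$. Since $\alpha^{-d}\log Z_{n-d}\sim K(b_n)$, w.h.p.\ all $v\in D_n$ satisfy
\[
\sum_{j=0}^{d-1}\alpha^{-j}K(X_{v_{n-j}})\le(1+2\delta)K(b_n).
\]
Put $y_j=(X_{v_{n-j}})_+/b_n$. Regular variation gives first $y_j\le2$, and then, by uniform convergence on $[0,2]$, $\sum_{j<d}\alpha^{-j}y_j^r\le1+3\delta$. By \eqref{eq:lln}, $M_{n-d}\le\delta b_n$ w.h.p. So if $S_v\ge(c_r-\delta)b_n$, H\"older's inequality applied to the terms $j\ge1$ yields
\[
c_r-2\delta\le\sum_{j<d}y_j\le y_0+\alpha^{1/r}c_r(1+3\delta-y_0^r)^{1/r}.
\]
On $[0,1]$, the function $y+\alpha^{1/r}c_r(1-y^r)^{1/r}$ has maximum $c_r$, attained only at $\kappa$. By compactness, $|y_0-\kappa|\le\eps$ if $\delta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pp}]
Given $\mathcal G_n$, the positions in generation $n$ are independent. Suppose that $B_n\subset D_n$ is $\mathcal G_n$-measurable and that, for each $y$, in probability,
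\begin{equation}\label{eq:null}
\sum_{v\in B_n}\bar F(C_n+a_ny-S_{p(v)})\to e^{-y},\qquad\max_{v\in B_n}\bar F(C_n+a_ny-S_{p(v)})\to0 .
\end{equation}
Then the points indexed by $B_n$ have the required limit. This is the Poisson limit theorem for null arrays, applied conditionally along subsequences on which \eqref{eq:null} holds almost surely for all rational $y$.

\emph{The case $r<1$.} Take $B_n=D_n$, $C_n=b_n$ and $x=b_n+a_ny$. The second limit in \eqref{eq:null} holds because $M_{n-1}/b_n\to\alpha^{1/r}<1$. Since $a_n=o(b_n)$,
\begin{equation}\label{eq:vm}
K(b_n+a_nz)-\log Z_n\to z\quad\text{locally uniformly in }z.
\end{equation}
In particular $Z_n\bar F(x)\to e^{-y}$. Fix $q\in(\alpha^{1/r},1)$. By Theorem \ref{th:dav}, $\bar F(qx)\sum_{k<n}Z_k=Z_n^{\alpha-q^r+o(1)}\to0$. So w.h.p.\ no displacement before generation $n$ exceeds $qx$. Put
\[
R_v=\frac{\bar F(x-S_{p(v)})}{\bar F(x)}\,\mathbf 1(X_{v_i}\le qx\text{ for all }i<n).
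\]
Given $\T$, these variables have a common law. It therefore suffices to prove $\EE[|R_v-1|\mid\T]\to0$ almost surely.

The sequence $a_n$ grows exponentially, so $n\PP(|X|>\eps a_n/n\mid\T)\to0$ for every $\eps>0$, by (F1) and (F2). Together with \eqref{eq:vm}, this shows that $R_v\to1$ in conditional probability. As $|R-1|=R-1+2(1-R)_+$, it remains to show that $\limsup\EE[R_v\mid\T]\le1$.

Choose $\eta>0$ with $(1+\eta)q^{1-r}<1$, and put $\theta=(1+\eta)K(x)/x$. For large $n$,
\[
K(x)-K(x-s)\le\theta s\qquad\text{for all }s\ge0.
\]
For $s\ge x/(1+\eta)$ this holds because $K\ge0$. For smaller $s$, the uniform convergence theorem for $K'$ shows that the left side is $(1+o(1))K(x)\{1-(1-s/x)^r\}\le(1+o(1))K(x)s/x$, uniformly in $s$.

Since $K(z)/z\in RV_{r-1}$, we have $\inf_{z_0\le z\le qx}K(z)/z\sim q^{r-1}K(x)/x$ for a fixed large $z_0$ \cite[Theorem 1.5.3]{BGT}. Hence there is $\eta'>0$ with $\theta z\le(1-\eta')K(z)$ on $[z_0,qx]$ for large $n$. Consequently
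\[
\EE[R_v\mid\T]\le\Big(1+\theta\int_0^{qx}e^{\theta z-K(z)}dz\Big)^{n-1}\le(1+C\theta)^n\to1,
\]
because $\theta$ is exponentially small.

\emph{The case $r\ge1$.} Choose deterministic $\delta_n\to0$, with $\delta_n\ge1/n$, such that $|M_n/b_n-c_r|\le\delta_n$ w.h.p. By Lemma \ref{lem:last}, there are deterministic $\eps_n\to0$ such that w.h.p.\ every $v\in D_n$ with $S_v\ge(c_r-3\delta_n)b_n$ belongs to
\[
B_n=\{v\in D_n:|S_{p(v)}/b_n-(c_r-\kappa)|\le\eps_n\}.
\]
Let $\nu_n(x)=\sum_{v\in B_n}\bar F(x-S_{p(v)})$, $x_-=(c_r-2\delta_n)b_n$ and $x_+=(c_r+\delta_n)b_n$. Uniformly over $v\in B_n$ and $x\in[x_-,x_+]$,
\begin{equation}\label{eq:kappa}
x-S_{p(v)}=(\kappa+o(1))b_n .
\end{equation}
Thus, for large $n$, $\nu_n$ is continuous near $[x_-,x_+]$ and its summands are uniformly small there. It follows that $\PP(\max_{B_n}S_v\le x\mid\mathcal G_n)$ lies between $e^{-2\nu_n(x)}$ and $e^{-\nu_n(x)}$ on this interval. W.h.p.\ $\max_{B_n}S_v=M_n\in(x_-,x_+]$. Hence $\nu_n(x_-)\to\infty$ and $\nu_n(x_+)\to0$ in probability.

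So w.h.p.\ the equation $\nu_n(x)=1$ has a solution in $[x_-,x_+]$. Let $C_n$ be the smallest one, and let $C_n=c_rb_n$ if there is none. We have $a_nK'(\kappa b_n)\to c_r\kappa^{r-1}=1$. By \eqref{eq:kappa} and the uniform convergence theorem,
\[
K(C_n+a_ny-S_{p(v)})-K(C_n-S_{p(v)})\to y\quad\text{uniformly in }v\in B_n,
\]
which proves \eqref{eq:null}. Finally, w.h.p.\ every $v\notin B_n$ has $(S_v-C_n)/a_n\le-\delta_nb_n/a_n$, and this bound tends to $-\infty$.
\end{proof}

\section{BRW with rapidly varying tails: fluctuations of the maximum}\label{sec:max}

\begin{assumption}\label{as:clt}
\begin{enumerate}
\item[(H1)] $\bar G\in RV_{-\alpha}$.
\item[(H2)] $K\in RV_r$ with $r\ge1$, and $\sigma^2=\Var X<\infty$.
\item[(H3)] For some $h>0$, the increments $\Delta(x)=K(x+h)-K(x)$ satisfy $\liminf_{x\to\infty}\Delta(x)>0$ and $\Delta(x)=x^{r-1+o(1)}$.
\end{enumerate}
\end{assumption}

Let $\med(\cdot\mid\T)$ be the smallest conditional median given the tree, and $\Phi$ the standard normal distribution function.

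\begin{theorem}\label{th:clt}
Under Assumptions \ref{as:D} and \ref{as:clt}, in $\PP^*$-probability,
\[
\sup_{y\in\mathbb R}\bigg|\PP\bigg(\frac{M_n-\med(M_n\mid\T)}{\sigma\sqrt{n/r}}\le y\,\bigg|\,\T\bigg)-\Phi(y)\bigg|\longrightarrow0 .
\]
\end{theorem}

For more specific tails, the centring is explicit and the error is bounded.

\begin{assumption}\label{as:exp}
\begin{enumerate}
\item[(W1)] $\bar G(x)\asymp x^{-\alpha}$ as $x\to\infty$, with $\alpha\in(0,1)$. (This implies Assumption \ref{as:D}.)
\item[(W2)] $\EE|X|<\infty$ and $K(x)=c_0x^r+O(x^{r-1-\delta})$ as $x\to\infty$, where $c_0>0$, $r>1$ and $0<\delta<r-1$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{th:exp}
Let Assumption \ref{as:exp} hold, and let $\xi_n$ be uniform in $D_{\lfloor n/r\rfloor}$. Then \eqref{eq:exp} holds conditionally on survival. It also holds with $W\alpha^{-n}$ in place of $\log Z_n$.
\end{theorem}

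Given $\T$, the variable $S_{\xi_n}$ is a sum of $\lfloor n/r\rfloor$ independent copies of $X$. This gives the following corollary, of which \eqref{eq:gauss} is a special case.

\begin{corollary}
If Assumption \ref{as:exp} holds and $\sigma^2=\Var X<\infty$, then conditionally on survival
\[
\frac{M_n-c_r(W/c_0)^{1/r}\alpha^{-n/r}-(n/r)\EE X}{\sigma\sqrt{n/r}}\stackrel{D}{\longrightarrow}N(0,1).
\]
\end{corollary}

\paragraph{\bf Comments and examples}
Conditions (H2) and (H3) hold for the Gaussian, exponential, gamma, Poisson and geometric laws, and for Weibull laws with $r\ge1$. Condition (W2) covers all integrable laws with $\bar F(x)\asymp x^\beta e^{-c_0x^r}$ and $r>1$. Adding a constant to $X$ shows that Theorem \ref{th:exp} fails if $\delta=0$ is allowed. If $F(-x)\sim cx^{-\beta}$ with $1<\beta<2$, Theorem \ref{th:exp} gives $\beta$-stable fluctuations of order $n^{1/\beta}$. The fluctuations of the rightmost particle are then governed by the left tail.

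When Assumptions \ref{as:pp} and \ref{as:clt} both hold, $a_n$ is bounded while $M_n$ fluctuates on the scale $\sqrt n$ given $\T$. The centring in Theorem \ref{th:pp} therefore cannot be a function of the tree alone. Theorem \ref{th:clt} does not cover $r=1$ with $\liminf\Delta=0$, and we do not determine the fluctuations of $C_n$ in that case.

Here is the heuristic reason for the factor $1/r$. Raising the last step of an extremal path by one unit costs about $K'(\ell_n)\approx\alpha^{-n(1-1/r)}$ in log-probability. Each application of $\varphi$ multiplies this cost by $\alpha$, so in generation $k$ it is about $\alpha^{n/r-k}$. Before generation $n/r$ position hardly matters, and the maximizer descends from the most prolific line, whose steps are an ordinary random walk. After generation $n/r$ the cost is large, which pins down the maximum.

\medskip
The next lemma makes this precise. It and Lemma \ref{lem:var} are proved in the Appendix. Write $J_m=-\log U_m$.

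\begin{lemma}\label{lem:inc}
Let Assumption \ref{as:clt} hold. Fix $0<a<b<\infty$ and $t\in(0,1)$, and let $m=n-\lfloor tn\rfloor$.
\begin{enumerate}
\item[(i)] If $t<1/r$, then $\omega_n:=\sup_{a\ell_n\le x\le b\ell_n}\{J_m(x+h)-J_m(x)\}\le e^{-cn}$ for large $n$.
\item[(ii)] If $t>1/r$, then $\inf_{x\ge a\ell_n}\{J_m(x+h)-J_m(x)\}\to\infty$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:var}
Assume (H2) and (H3). Let $E_1,\dots,E_d$ be disjoint finite sets whose elements $u$ carry independent copies $X_u$ of $X$. For any non-empty $\mathcal P\subset E_1\times\dots\times E_d$ and real numbers $z_\pi$,
\[
\Var\Big(\max_{\pi\in\mathcal P}\Big\{z_\pi+\sum_{i=1}^dX_{\pi_i}\Big\}\Big)\le Cd,
\]
where $C$ depends only on $F$.
\end{lemma}

\begin{lemma}\label{lem:early}
Let Assumption \ref{as:clt} hold and let $0<s<1/r$. There is a vertex $e=e(n)\in D_{\lfloor sn\rfloor}$, determined by $\T$ alone, such that $M_n=S_e+M^e_{n-\lfloor sn\rfloor}$ w.h.p.
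\end{lemma}

\begin{proof}
Fix $t\in(s,1/r)$, and put $k=\lfloor tn\rfloor$ and $m=n-k$. Let $e$ be the first vertex of $D_{\lfloor sn\rfloor}$ with the most descendants in $D_k$, and let $B$ be the set of these descendants. Given $\T$, two uniform elements of $D_k$ share their ancestor in $D_{\lfloor sn\rfloor}$ with probability at most $|B|/Z_k$. By Lemma \ref{lem:coal}, $|B|/Z_k\to1$ in probability.

Fix $A>0$ and put $x=\inf\{y:U_m(y)\le A/Z_k\}$, which is finite w.h.p. We claim that $x/\ell_n$ is tight in $(0,\infty)$. Let $\widetilde M=\max_{v\in D_k}M_m^v$, first attained at $v^*$. Then
\[
M_n-M_k\le\widetilde M\le M_n-S_{v^*}.
\]
The vertex $v^*$ does not depend on the displacements in the first $k$ generations, so $S_{v^*}/n$ is tight. By \eqref{eq:lln}, $\widetilde M/\ell_n\to c_rW^{1/r}$ in probability. The claim follows because, when $x$ is finite,
\[
\PP(\widetilde M\le x\mid\F_k)\ge(1-A/Z_k)^{Z_k},\qquad\PP(\widetilde M\ge x\mid\F_k)\ge1-e^{-A}.
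\]

Given $\eps>0$, choose $a,b$ so that $\mathcal E_n=\{2a\ell_n\le x\le b\ell_n/2\}$ has probability at least $1-\eps$ for large $n$. This event depends only on $Z_k$, and we work on it. Since $U_m(x)\le A/Z_k<U_m(x-h)$, Lemma \ref{lem:inc}(i) gives $Z_kU_m(x)\to A$. It also gives
\[
|J_m(x-z)-J_m(x)|\le\omega_n(1+|z|/h)\qquad\text{for }|z|\le a\ell_n.
\]
For $v\in D_k$, put $R_v=\mathbf 1(S_v\le a\ell_n)U_m(x-S_v)/U_m(x)$. Then $R_v\to1$ in conditional probability given $\T$. By the display and the monotonicity of $U_m$, we have $R_v\le\exp\{\omega_n(1+(S_v)_+/h)\}$. By (H3), $X_+$ has an exponential moment, so $\EE[R_v\mid\T]\le e^{\omega_n}(1+C\omega_n)^n\to1$. Hence $\EE[|R_v-1|\mid\T]\to0$, uniformly in $v$ and on $\mathcal E_n$.

Since $M_k\le a\ell_n$ w.h.p., it follows that $Y_B(x)\to A$ and $Y_{D_k\setminus B}(x)\to0$ in probability on $\mathcal E_n$. By \eqref{eq:Y}, $\limsup\PP^*(M_n\ne M_n^B)\le\eps+e^{-A}$. Let $\eps\downarrow0$ and then $A\to\infty$.
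\end{proof}

\begin{lemma}\label{lem:late}
Let Assumption \ref{as:clt} hold, let $1/r<t<1$ and put $k=\lfloor tn\rfloor$. There is an $\F_k$-measurable $x=x(n)$ such that $|M_n-x|\le2h$ w.h.p.
\end{lemma}

\begin{proof}
Write $Y=Y_{D_k}$ and put $x=\inf\{y:Y(y)\le1/2\}$, which is finite w.h.p. Then $Y(x)\le1/2<Y(x-h)$. By \eqref{eq:Y}, $\PP(M_n\le x\mid\F_k)\ge1/2$. So \eqref{eq:lln} gives, for $a>0$,
\[
\limsup_n\PP^*(x<2a\ell_n)\le2\PP^*(c_rW^{1/r}\le2a).
\]
On $\{x\ge2a\ell_n\}$ we have $x-2h-M_k\ge a\ell_n$ w.h.p. Applying Lemma \ref{lem:inc}(ii) to each term of $Y$ then gives $Y(x+h)\to0$ and $Y(x-2h)\to\infty$. Apply \eqref{eq:Y} and let $a\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:clt}]
Fix $0<s<1/r$. Fix $t\in(1/r,1)$ if $r>1$, and put $t=1$ if $r=1$. Let $R=M_n-S_e$, with $e$ as in Lemma \ref{lem:early}. Divide the generations into the blocks $[1,\lfloor sn\rfloor]$, $(\lfloor sn\rfloor,\lfloor tn\rfloor]$ and $(\lfloor tn\rfloor,n]$. Keeping $\T$ fixed, replace the displacements by independent copies, one block after another. This produces $R^{(0)}=R,R^{(1)},R^{(2)},R^{(3)}$, and each intermediate configuration has the original law.

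By Lemma \ref{lem:early}, w.h.p.\ $R^{(0)}$ and $R^{(1)}$ both equal $M^e_{n-\lfloor sn\rfloor}$, which does not involve the first block. By Lemma \ref{lem:var}, applied conditionally on the tree and the other two blocks,
\[
\EE[(R^{(1)}-R^{(2)})^2\mid\T]\le C(\lfloor tn\rfloor-\lfloor sn\rfloor).
\]
By Lemma \ref{lem:late}, $|R^{(2)}-R^{(3)}|\le4h$ w.h.p.; for $r=1$ the third block is empty. Given $\T$, the variables $R^{(0)}$ and $R^{(3)}$ are i.i.d. The symmetrization inequality and Chebyshev's inequality give, for $\eps>0$,
\[
\limsup_n\PP^*\big(|R-\med(R\mid\T)|>\eps\sqrt n\big)\le2\limsup_n\PP^*\big(|R^{(0)}-R^{(3)}|>\eps\sqrt n\big)\le C(t-s)/\eps^2 .
\]
Given $\T$, the variable $S_e$ is a sum of $\lfloor sn\rfloor$ independent copies of $X$. Put
\[
\Theta_n=\inf_{z}\sup_y\big|\PP\big(M_n\le z+y\sigma\sqrt{n/r}\mid\T\big)-\Phi(y)\big|,
\]
which does not depend on $s,t,\eps$. Taking $z=\med(R\mid\T)+\lfloor sn\rfloor\EE X$ and using the central limit theorem,
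\[
\limsup_n\EE^*\Theta_n\le C(t-s)/\eps^2+C\eps+\sup_y|\Phi(y/\sqrt{rs})-\Phi(y)|.
\]
Let $s,t\to1/r$ and then $\eps\downarrow0$. This shows that $\Theta_n\to0$ in probability. A distribution function within a small uniform distance $\eta$ of $\Phi$ has its medians within $C\eta$ of $0$. We may therefore replace $z$ by $\med(M_n\mid\T)$.
\end{proof}

We turn to Theorem \ref{th:exp}. After multiplying the displacements by $c_0^{1/r}$, we may assume $c_0=1$. Put
\begin{equation}\label{eq:Q}
Q_m=\sum_{j=1}^m\alpha^{-j/(r-1)}=\alpha^{-m/(r-1)}\,\frac{1-\alpha^{m/(r-1)}}{1-\alpha^{1/(r-1)}} .
\end{equation}
The following tail estimate, sharp up to constants, is proved in the Appendix.

\begin{lemma}\label{lem:tail}
Let Assumption \ref{as:exp} hold with $c_0=1$. There is $C$ such that for all $m\ge1$, $y\in(0,1]$ and $z\in\mathbb R$,
\[
U_m(yQ_m)\ge C^{-1}e^{-y^rQ_m},\qquad U_m(yQ_m+z)\le Ce^{-y^rQ_m-ry^{r-1}z}.
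\]
\end{lemma}

\begin{lemma}\label{lem:clump}
Let Assumption \ref{as:exp} hold, and let $w,w'$ be independent uniform elements of $D_k$. Then $S_w-S_{w'}$ is tight as $k\to\infty$. For some $\theta_0>0$, so is $\Sigma_k=Z_k^{-1}\sum_{v\in D_k}e^{\theta_0(S_v-S_w)}$.
\end{lemma}

\begin{proof}
Let $k-j(v)$ be the generation of the most recent common ancestor of $v$ and $w$. By Lemma \ref{lem:coal}, $\PP^*(j(w')\ge j)\le C\rho^j$. This proves the first claim.

Put $\beta=\EE|X|+1$. By the strong law of large numbers, $\Xi=\max_{0\le j\le k}(S_{w_{k-j}}-S_w-\beta j)$ is tight. Moreover
\[
e^{-\theta_0\Xi}\,\Sigma_k\le Z_k^{-1}\sum_{v\in D_k}\exp\big\{\theta_0\beta j(v)+\theta_0(S_v-S_{w_{k-j(v)}})\big\}.
\]
Conditioning on $\T$ and $w$, we see that the right side has mean at most $C\sum_{j\ge0}(\rho e^{\theta_0\beta}\EE e^{\theta_0X})^j$. This is finite for small $\theta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exp}]
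For a fixed integer $A\ge1$, put $k=\lfloor n/r\rfloor-A$, $m=n-k$ and $\tau=n/r-k\in[A,A+1)$. Define the $\F_k$-measurable variable $y$ by $y^rQ_m=\log Z_k$, and put $\theta=ry^{r-1}$. Since $m/(r-1)=n/r+\tau/(r-1)$, formula \eqref{eq:Q} gives
\[
y^r\sim(1-\alpha^{1/(r-1)})\,W\alpha^{\tau r/(r-1)} .
\]
Given $\eps>0$, we can thus choose $A$, and then $y_*>0$, so that $\mathcal E_n=\{y_*\le y\le1,\ \theta\le\theta_0\}$ has probability at least $1-\eps$ for large $n$. Both $\alpha^k$ and $\alpha^{m/(r-1)}$ are of order $\alpha^{n/r}$. By \eqref{eq:Q} and Lemma \ref{lem:W},
\begin{align}
yQ_m&=c_r(\alpha^{-m}\log Z_k)^{1/r}(1-\alpha^{m/(r-1)})^{1-1/r}\notag\\
&=c_r(W\alpha^{-n})^{1/r}+O_P(1)=c_r(\log Z_n)^{1/r}+O_P(1).\label{eq:centre}
\end{align}
Let $w$ be uniform in $D_k$, and include its choice in $\F_k$. We show that $M_n-yQ_m-S_w$ is tight on $\mathcal E_n$.

\emph{Upper bound.} By \eqref{eq:Y} and Lemma \ref{lem:tail}, on $\mathcal E_n$ and for $z>0$,
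\[
\PP(M_n>yQ_m+S_w+z\mid\F_k)\le\frac{Ce^{-\theta z}}{Z_k}\sum_{v\in D_k}e^{\theta(S_v-S_w)}\le Ce^{-ry_*^{r-1}z}(1+\Sigma_k).
\]
Lemma \ref{lem:clump} now gives tightness from above.

\emph{Lower bound.} Fix $z>0$. Outside an event of probability at most $2\PP^*(S_{w'}-S_w<-z)$, at least half of the $v\in D_k$ satisfy $S_v\ge S_w-z$. By Lemma \ref{lem:clump}, this exceptional probability is small when $z$ is large. W.h.p.\ $\log Z_k>z$, and we define $y'\in(0,y)$ by $(y')^rQ_m=\log Z_k-z$. On $\mathcal E_n$, outside the exceptional event, Lemma \ref{lem:tail} gives
\[
Y_{D_k}(y'Q_m+S_w-z)\ge e^z/(2C).
\]
Also $(y-y')Q_m\le yQ_mz/\log Z_k\le zy_*^{1-r}$. Tightness from below follows from \eqref{eq:Y}.

Finally, given $\F_k$ and $Z_{k+A}>0$, the ancestor of $\xi_n$ in generation $k$ is uniform in $D_k$, because the subtrees are exchangeable. Its position differs from $S_{\xi_n}$ by a sum of $A$ displacements. By Lemma \ref{lem:clump}, $S_{\xi_n}-S_w$ is tight. In view of \eqref{eq:centre}, the remainder in \eqref{eq:exp} is tight on $\mathcal E_n$, with either centring. Since $\eps$ is arbitrary, the proof is complete.
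\end{proof}

\section{BRW with very rapidly varying tails}\label{sec:slow}

\begin{theorem}\label{th:slow}
Let Assumption \ref{as:D} hold, and let $L$ be slowly varying. Then, almost surely on survival,
\[
\lim_{n\to\infty}\frac{M_n}{\sum_{j=1}^nL(\alpha^{-j})}=1 .
\]
\end{theorem}

In \cite[Theorem 5.2]{RHRS} this is proved under two more conditions. One is $K(L(x))\sim x$. The other asks for sequences $\kappa_n\ge0$ with $\sum e^{-\kappa_n}<\infty$ for which $\liminf L(\alpha^{-n}e^{-\kappa_n})/L(\alpha^{-n})$ is arbitrarily close to $1$. It fails for $L(x)=\exp(\log x/\log\log\log x)$, because $\kappa_n\ge\log n$ infinitely often. We avoid it by letting the chosen path depend on $n$.

Write $T_n=\sum_{j\le n}L(\alpha^{-j})$. Since $L$ is slowly varying and tends to infinity, both $n$ and $L(\alpha^{-n})$ are $o(T_n)$.

\begin{proof}[Proof of Theorem \ref{th:slow}, upper bound]
This part follows \cite{RHRS}. When $Z_j\ge2$,
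\[
\PP\Big(\max_{v\in D_j}X_v>L(2\log Z_j)\,\Big|\,\T\Big)\le1/Z_j,
\]
which is summable. By the Borel--Cantelli lemma and Theorem \ref{th:dav}, $\max_{D_j}X_v\le(1+o(1))L(\alpha^{-j})$ almost surely. Now sum over $j\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:slow}, lower bound]
Let $N_k=\#\{v\in D_k:S_v\ge-k\}$. We first show that
\begin{equation}\label{eq:Nk}
\liminf_k\alpha^k\log N_k>0\qquad\PP^*\text{-almost surely.}
\end{equation}
Keeping only the children with non-negative displacement gives a progeny law $G_+$ with $\frac12\bar G(2x/p_+)\le\bar G_+(x)\le\bar G(x)$ for large $x$. This law satisfies Assumption \ref{as:D}, with $\gamma(x)$ replaced by $\gamma(x)+C/\log x$ for $x\ge2$ and by the value at $2$ for $x<2$. Each vertex thus starts an infinite retained subtree with the same positive probability. Since $Z_k\to\infty$ on survival, almost surely some vertex does. Theorem \ref{th:dav}, applied to that subtree, gives \eqref{eq:Nk}.

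Fix $\eps>0$ and $\eta\in(0,1/2)$. Put $k=\lfloor\sqrt n\rfloor$ and
\[
s_j=1+\eta(1-\alpha^\eps)\alpha^{-j+\eps(n-j)},\qquad k<j\le n.
\]
Call $u\in D_k$ good if it has a descendant $v\in D_n$ with $X_{v_j}\ge L(s_j)$ for all $k<j\le n$. Define $t_n=0$ and $t_{j-1}=g(t_j+s_j)$. Since $\PP(X\ge L(s))\ge e^{-s}$, given $\F_k$ the vertices of $D_k$ are good independently, each with probability at least $e^{-t_k}$.

The numbers $\iota_j=\alpha^{-1}\gamma(\exp(\alpha^{-j}))+C\alpha^{j-1}$ are summable, by (D1) and (D3). By Lemma \ref{lem:phi}(i) and (D2),
\[
\alpha^{j-1}t_{j-1}\le\alpha^jt_j+\alpha^js_j+\iota_j\qquad\text{whenever }\alpha^j(t_j+s_j)\le1 .
\]
For large $n$ we have $\sum_{k<j\le n}(\alpha^js_j+\iota_j)\le2\eta<1$. Backward induction then gives $\alpha^kt_k\le2\eta$. Hence, on $\{N_k\ge\exp(3\eta\alpha^{-k})\}$, the conditional probability that no particle counted by $N_k$ is good is at most $\exp(-\exp(\eta\alpha^{-k}))$. This is summable in $n$. So, almost surely on $\{\liminf\alpha^k\log N_k>3\eta\}$, for all large $n$,
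\[
M_n\ge-k+\sum_{k<j\le n}L(s_j).
\]

Let $\lambda(u)=L(\max(1,\alpha^{-u}))-L(1)$. This function is non-decreasing and vanishes for $u\le0$. Define $A$ by $\alpha^A=\eta(1-\alpha^\eps)$. Since $(1+\eps)(n-k)\ge n$ for large $n$,
\[
\sum_{k<j\le n}L(s_j)\ge\sum_{i=0}^{n-k-1}\lambda\big(n-A-(1+\eps)i\big)-O(n)\ge\frac1{1+\eps}\int_0^{n-A}\lambda(u)\,du-O(n).
\]
The integral equals $T_n+O(n+L(\alpha^{-n}))=(1+o(1))T_n$. Let $\eta$ and $\eps$ tend to $0$ along sequences, and use \eqref{eq:Nk}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:inc}]
Put $I_i=-\log V_i$. By \eqref{eq:rec}, $I_0=K$ and $J_{i+1}=g(I_i)$. Fix $\alpha<\beta<\beta_1<1$. We have $V_i\ge p_+U_i$, and $g(u)\le\beta u+C$ by Lemma \ref{lem:phi}(i). Therefore
\begin{equation}\label{eq:crude}
I_i(x)\le\beta^iK(x)+C\qquad\text{for all }i\ge0\text{ and all }x.
\end{equation}
For $1\le i\le m$, put $\delta_i=\beta_1^{i/r}$ and
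\[
x_i=a\ell_n\prod_{j\ge i}(1-\beta_1^{j/r}),\qquad x_i'=(b+1-i/n)\ell_n .
\]
Then $c\ell_n\le x_1\le x_i\le a\ell_n$ and $x_i'\ge b\ell_n$.

\emph{Step 1: steps that land below $x_i$ are negligible.} Choose $\eta>0$ with $(1-\eta)\beta_1^{1+\eta/r}\ge(1+2\eta)\beta$. If $1\le i<m$ and $x\ge x_{i+1}$, then $x-x_i\ge\delta_ix\ge c\beta_1^{n/r}\ell_n$, which tends to infinity. For large $n$, Potter's bound gives, uniformly in such $i$ and $x$,
\[
K(x-x_i)\ge(1-\eta)\delta_i^{r+\eta}K(x)\ge(1+2\eta)\beta^iK(x),\qquad K(x+h)\le(1+\eta)K(x).
\]
By \eqref{eq:crude}, $K(x-x_i)-I_i(x+h)\ge\eta\beta^nK(c\ell_n)-C$. This exceeds $n$ for large $n$, because $K(c\ell_n)\asymp\alpha^{-n}$. Thus
\begin{equation}\label{eq:loc}
\PP(X>x-x_i)\le e^{-n}V_i(x+h),\qquad1\le i<m,\quad x\ge x_{i+1}.
\end{equation}

\emph{Step 2: branching multiplies increments by about $\alpha$.} By \eqref{eq:lln} and $t>0$, we have $\max_{0\le i\le m}M_i=o(\ell_n)$ almost surely; on extinction this is trivial. So $I_i(x)\to\infty$ uniformly over $0\le i\le m$ and $x\ge x_1$. Fix $0<\eps<\min(\alpha,1-\alpha)$. By Lemma \ref{lem:phi}(ii), for large $n$ and all such $i$ and $x$,
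\begin{equation}\label{eq:mult}
J_{i+1}(x+h)-J_{i+1}(x)=\alpha'\{I_i(x+h)-I_i(x)\}\quad\text{for some }\alpha'\in[\alpha-\eps,\alpha+\eps].
\end{equation}
Note also that $\alpha^m\ell_n^{r-1}=\alpha^{n(1/r-t)+o(n)}$.

\emph{Step 3: proof of (i).} Let $d_i^+=\sup_{x\in[x_i,x_i']}\{J_i(x+h)-J_i(x)\}$. For $x\in[x_{i+1},x'_{i+1}]$, split $V_i(x)=\EE U_i(x-X)$ into three parts.
\begin{itemize}
\item If $-\ell_n/n\le X\le x-x_i$, then $x-X\in[x_i,x_i']$, so $U_i(x-X)\le e^{d_i^+}U_i(x+h-X)$.
\item If $X<-\ell_n/n$, then $U_i(x-X)\le U_i(x+h)\le V_i(x+h)/p_+$.
\item The event $X>x-x_i$ is controlled by \eqref{eq:loc}.
\end{itemize}
Hence $V_i(x)\le(e^{d_i^+}+\eps_n)V_i(x+h)$, where $\eps_n=e^{-n}+F(-\ell_n/n)/p_+$. By (H2), $\eps_n$ is exponentially small. From \eqref{eq:mult} we get $d_{i+1}^+\le(\alpha+\eps)(d_i^+ +\eps_n)$, and from \eqref{eq:mult} and (H3) we get $d_1^+\le\ell_n^{r-1+o(1)}$. Therefore
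\[
\omega_n\le d_m^+\le(\alpha+\eps)^{m-1}\ell_n^{r-1+o(1)}+C\eps_n .
\]
For $t<1/r$ and small $\eps$, this is exponentially small.

\emph{Step 4: proof of (ii).} Here $r>1$. Let $d_i^-=\inf_{x\ge x_i}\{J_i(x+h)-J_i(x)\}$. For $x\ge x_{i+1}$, \eqref{eq:loc} gives
\[
V_i(x+h)\le e^{-d_i^-}V_i(x)+e^{-n}V_i(x+h).
\]
So $I_i(x+h)-I_i(x)\ge d_i^- -1$, and $d_{i+1}^-\ge(\alpha-\eps)(d_i^- -1)$ by \eqref{eq:mult}. By (H3), $d_1^-\ge\ell_n^{r-1+o(1)}$. Hence $d_m^-\ge(\alpha-\eps)^{m-1}\ell_n^{r-1+o(1)}-C$. For $t>1/r$ and small $\eps$, this tends to infinity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:var}]
We use a one-sided form of the convex Poincar\'e inequality of Bobkov and G\"otze \cite{BG}. It states that for convex, non-decreasing $\psi\in C^1$ with bounded derivative,
\begin{equation}\label{eq:poinc}
\Var\psi(X)\le C\,\EE\psi'(X)^2 .
\end{equation}
To prove it, use (H3) to find $x_0$ and $q<1$ with $\bar F(x+h)\le q\bar F(x)$ for $x\ge x_0$. It suffices to bound $\EE(\psi(X)-\psi(x_0))^2$. The event $X\le x_0$ contributes at most $\psi'(x_0)^2\EE(X-x_0)^2$, and $\psi'(x_0)^2\le\EE\psi'(X)^2/\bar F(x_0)$.

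On $\{X>x_0\}$, convexity gives $0\le\psi(X)-\psi(x_0)\le h\sum_{j\ge0}f(X-jh)$, where $f=\psi'\mathbf 1_{(x_0,\infty)}$. For $u>0$, the set $\{f^2>u\}$ is empty or a half-line $(z,\infty)$ with $z\ge x_0$. Hence $\EE f(X-jh)^2\le q^j\EE f(X)^2$. Minkowski's inequality completes the proof of \eqref{eq:poinc}.

Now let $\Psi_\lambda=\lambda^{-1}\log\sum_{\pi\in\mathcal P}\exp\{\lambda(z_\pi+\sum_iX_{\pi_i})\}$ for $\lambda>0$. This function is convex, its partial derivatives are non-negative, and they sum to $1$ over each $E_i$. The Efron--Stein inequality and \eqref{eq:poinc} give
\[
\Var\Psi_\lambda\le C\,\EE\sum_u(\partial_u\Psi_\lambda)^2\le Cd .
\]
As $\lambda\to\infty$, $\Psi_\lambda$ converges uniformly to the maximum in the statement.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Put $y_j=y\alpha^{-j/(r-1)}$. For $y\in(0,1]$,
\begin{equation}\label{eq:sums}
\sum_{j=1}^my_j=yQ_m,\qquad\sum_{j=1}^m\alpha^jy_j^r=y^rQ_m,\qquad\sum_{j=1}^m\alpha^j(1+y_j^{r-1-\delta})\le\sum_{j\ge1}(\alpha^j+\alpha^{j\delta/(r-1)})<\infty .
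\end{equation}
By (W2), $|K(z)-z^r|\le C(1+z^{r-1-\delta})$ for all $z\ge0$.

\emph{Lower bound.} We have $V_i(z+x)\ge\bar F(z)U_i(x)$. By \eqref{eq:rec} and Lemma \ref{lem:phi}(iii), $J_1(z)\le\alpha K(z)+C$ and $J_{i+1}(z+x)\le\alpha\{K(z)+J_i(x)\}+C$. Iterating and using \eqref{eq:sums},
\[
J_m(yQ_m)\le\sum_{j=1}^m\alpha^jK(y_j)+C\le y^rQ_m+C .
\]

\emph{Upper bound.} Let $\Lambda(\lambda)=\log\EE e^{\lambda X}$ and $\Gamma_m(\theta)=\sum_{j=1}^m\alpha^j\Lambda(\theta\alpha^{-j})$. Choose $C_1\ge1$ with $\varphi(s)\le C_1^{1-\alpha}s^\alpha$ on $[0,1]$. Then
\begin{equation}\label{eq:chern}
U_m(x)\le C_1e^{-\theta x+\Gamma_m(\theta)}\qquad\text{for all }\theta>0,\ x\in\mathbb R .
\end{equation}
This is clear for $m=0$. The step from $m$ to $m+1$ follows from \eqref{eq:rec}, the bound for $m$ at $\theta/\alpha$, and the identity $\Gamma_{m+1}(\theta)=\alpha\{\Lambda(\theta/\alpha)+\Gamma_m(\theta/\alpha)\}$.

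We next show that
\begin{equation}\label{eq:mgf}
\Lambda(ru^{r-1})\le(r-1)u^r+C(1+u^{r-1-\delta})\qquad\text{for }u>0 .
\end{equation}
For $u\le1$ the left side is at most $\log\EE e^{rX_+}$. For $u\ge1$, put $\lambda=ru^{r-1}$ and use $e^{\Lambda(\lambda)}\le1+\lambda\int_0^\infty e^{\lambda z-K(z)}dz$. If $A$ is a large constant, the exponent is at most $-z$ for $z\ge Au$. For $z\le Au$ it is at most $(r-1)u^r+Cu^{r-1-\delta}$, because $\lambda z-z^r\le(r-1)u^r$. The remaining factor, of order $\lambda u$, is absorbed since $r-1-\delta>0$. This proves \eqref{eq:mgf}.

Take $\theta=ry^{r-1}$, so that $\theta\alpha^{-j}=ry_j^{r-1}$. By \eqref{eq:sums} and \eqref{eq:mgf}, $\Gamma_m(\theta)\le(r-1)y^rQ_m+C$. Inserting this in \eqref{eq:chern} with $x=yQ_m+z$ gives the upper bound.
\end{proof}

\end{document}
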